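# A short proof that $SL_q(2)$ is a semi-infinite cohomology ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frenkel and Zeitlin realized the quantum group $SL_q(2)$ as the semi-infinite cohomology of the Virasoro algebra with coefficients in a product of two braided vertex operator algebras. We give a short self-contained proof, including the construction of the braided vertex operator algebras. The construction rests on two skew derivations of a free algebra and on Stokes' theorem. The cohomology ring is then determined by symmetry, an upper bound on its size, and the nonvanishing of one number.

## 1. Introduction

### 1.1. Statement

Fix $t\in\mathbb C\setminus\mathbb Q$. (In [FZ], $t=1/\varkappa$ is real.) Put
$$q^x=e^{\pi itx},\qquad c=13-6(t+t^{-1}),\qquad h_\lambda=\tfrac t4\lambda(\lambda+2)-\tfrac\lambda2 .$$
For $\lambda\in\mathbb Z_{\ge0}$, let $\mathcal L_\lambda$ be the irreducible Virasoro module of central charge $c$ with highest weight vector $v_\lambda$ of weight $h_\lambda$. Thus $\mathcal L_0$ is the Virasoro vertex operator algebra (VOA), with vacuum $\mathbf 1=v_0$.

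Let $V_\lambda$ be the irreducible module of $U=U_q(\mathfrak{sl}_2)$ with highest weight vector $e_\lambda$ of weight $\lambda$. We use $K=q^H$ and
$$\Delta E=E\otimes1+K\otimes E,\qquad \Delta F=F\otimes K^{-1}+1\otimes F .$$
This is the coproduct of [FZ] with its factors swapped, because [FZ] lists the quantum group factors of $Y(a_1,z)a_2$ in reverse order. The braiding is
$$\beta(a_1\otimes a_2)=R(a_2\otimes a_1),\qquad R=q^{H\otimes H/2}\sum_{k\ge0}q^{k(k-1)/2}\frac{(q-q^{-1})^k}{[k]!}E^k\otimes F^k .$$

Set
$$\mathbb F=\bigoplus_{\lambda\ge0}\mathcal L_\lambda\otimes V_\lambda .$$
A bar denotes the same object with $t$ replaced by $-t$. In particular $c+\bar c=26$.

A *vertex product* on $\mathbb F$ is an operation $Y(a_1,z)a_2$ of the form
$$Y=\sum_{\lambda,\mu,\nu}\Phi_{\lambda\mu}^\nu\otimes\phi_{\lambda\mu}^\nu .$$
Here $\phi_{\lambda\mu}^\nu:V_\lambda\otimes V_\mu\to V_\nu$ is $U$-linear, and $\Phi_{\lambda\mu}^\nu:\mathcal L_\lambda\otimes\mathcal L_\mu\to z^{h_\nu-h_\lambda-h_\mu}\mathcal L_\nu((z))$ is an intertwining operator for $\mathcal L_0$. We consider four properties. Convergence and continuation refer to matrix coefficients.

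* **(Y1) Vacuum.** The summand $\mathcal L_0\otimes V_0=\mathcal L_0$ acts by the given module structure, and $Y(a,z)\mathbf 1=e^{zL_{-1}}a$.
* **(Y2) Associativity.** The series $Y(a_1,z_1)Y(a_2,z_2)a_3$ converges absolutely for $|z_1|>|z_2|>0$. The series $Y(Y(a_1,z_1-z_2)a_2,z_2)a_3$ converges absolutely for $|z_2|>|z_1-z_2|>0$. They agree for real $z_1>z_2>z_1-z_2>0$.
* **(Y3) Braided commutativity.** Exchange real points $z_1>z_2>0$ by a counterclockwise half-turn about their midpoint. Then $Y(a_1,z_1)Y(a_2,z_2)$ continues analytically to $\sum Y(a_2',z_2)Y(a_1',z_1)$, where $\beta(a_1\otimes a_2)=\sum a_2'\otimes a_1'$.
* **(Y4) Nondegeneracy.** The map $\phi_{11}^0$ and the vacuum coefficient of $\Phi_{11}^0(v_1,z)v_1$ are nonzero.

A vertex product with (Y1)–(Y3) is a braided VOA structure as in [FZ, §5.2]. The analyticity axiom there is worded so that four-point functions are rational functions times powers. Since the four-point functions of $\mathcal L_1$ are hypergeometric, we read that axiom as the convergence statement in (Y2).

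The algebra $SL_q(2)$ has generators $A,B,C,D$ and relations
$$\begin{gathered}BA=qAB,\quad CA=qAC,\quad DB=qBD,\quad DC=qCD,\\ BC=CB,\quad AD-DA=(q^{-1}-q)BC,\quad AD-q^{-1}BC=1 .\end{gathered}\tag{1}$$

**Theorem A.** *Screening integrals define a vertex product on $\mathbb F$ satisfying (Y1)–(Y4).*

**Theorem B.** *Give $\mathbb F$ and $\bar{\mathbb F}$ any vertex products satisfying (Y1), (Y2) and (Y4). Then the Lian–Zuckerman product $a_1a_2=\operatorname{Res}_z z^{-1}Y(a_1,z)a_2$ makes*
$$\mathcal H=H^{\frac\infty2+0}(\mathrm{Vir},\mathbb C\mathbf c,\mathbb F\otimes\bar{\mathbb F})$$
*an associative algebra isomorphic to $SL_q(2)$. The generators $A,B,C,D$ form a basis of the part of $\mathcal H$ coming from $\lambda=1$.*

Together these give the main theorem of Frenkel and Zeitlin [FZ, Theorem 6.1] and the existence theorem on which it depends [FZ, Theorem 5.1]. Theorem B also shows that the answer does not depend on choices made in the construction.

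### 1.2. Previous work and what is new

The only previous proof of the whole theorem that I know is that of [FZ]. The sequel [FZ2] on $GL_q(2)$ builds on it.

There are later routes to the associativity and braiding of the intertwining operators. One is the series of papers by Kytölä and Peltola [KP], Koshida and Kytölä [KK], and Koshida [Ko]. It uses Coulomb gas integrals, the Benoit–Saint-Aubin differential equations and $6j$-symbols. Another, due to Creutzig, Jiang, Orosz Hunziker, Ridout and Yang [CJORY], uses the Huang–Lepowsky–Zhang theory of tensor categories. These routes concern the first half of the problem, not the cohomology ring.

What is new here is the proof. It uses no result of the papers just named, and it removes the following ingredients of [FZ].

| Step | In [FZ] | Here |
|---|---|---|
| Cycles | Homology of local systems and Varchenko's theorem [V] | One identity in a free algebra, formula (3) |
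| Integral weights | A $q$-oscillator model and continuation of braiding matrices from generic weights | A comparison of conformal weights, Lemma 7 |
| Braiding | A $q$-binomial computation of the monodromy | A check against highest weight vectors, where $R$ is a scalar, Lemma 8 |
| All values of $\varkappa$ | An appeal to the Dotsenko–Fateev formulas | Integration by parts, Lemma 9 |
| Cohomology and generation by $A,B,C,D$ | The Frenkel–Styrkas theorem on the modified regular VOA [FS] | An upper bound, Lemma 1, and the determinant relation |

The only integral we evaluate is Euler's beta integral.

Several ideas are borrowed. That $F$ adds a screening contour and $E$ takes a boundary goes back to [GS, BMP, FW, V]; see also [ST]. Moving the base point of a closed contour is used in [KP]. The skew derivations are those of [Lu], and Lemma 9 uses Hepp's sector decomposition. Lemma 1 follows the methods of [FGZ, LZ1]. The product on cohomology comes from [LZ2]. The cocycle in Lemma 2 is Witten's ground ring generator [W], also used in [FZ]. Our derivation of the quadratic relations follows Manin's description of quantum matrices [M].

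### 1.3. Standard facts

We use the basic BRST and free field identities, recalled in §2.1 and §3.1, and the following two facts.

* Tensor products of the $V_\lambda$ are completely reducible and obey the Clebsch–Gordan rule. The map $\beta$ is a $U$-linear isomorphism [Ka].
* For $t\notin\mathbb Q$ and $\lambda\in\mathbb Z_{\ge0}$, the Virasoro Verma modules $\mathcal M(h)$ fit into an exact sequence
$$0\to\mathcal M(h_\lambda+\lambda+1)\to\mathcal M(h_\lambda)\to\mathcal L_\lambda\to0,\tag{2}$$
whose left term is irreducible [FF].

Sections 2 and 3 are independent of each other.

## 2. Proof of Theorem B

### 2.1. The product

Let $\Lambda$ be the ghost vertex superalgebra. It has $\{b_m,c_n\}=\delta_{m+n,0}$, with $b_n\mathbf 1=0$ for $n\ge-1$ and $c_n\mathbf 1=0$ for $n\ge2$. The $c_n$ have degree $1$ and the $b_n$ have degree $-1$.

Let $\mathcal N$ be a Virasoro module of central charge $26$, with generators $T_n$. For us $T_n=L_n+\bar L_n$. The semi-infinite cohomology $H^k(\mathcal N)$ is the cohomology of $\mathcal N\otimes\Lambda$ under
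$$d=\sum_nT_nc_{-n}-\tfrac12\sum_{m,n}(m-n):\!c_{-m}c_{-n}b_{m+n}\!: .$$
The operator $d$ is the residue of the BRST current. It satisfies $d^2=0$, $d\mathbf 1=0$ and
$$\{d,b_m\}=T_m+L_m^{\rm gh},\qquad L_m^{\rm gh}=\sum_n(m-n):\!b_{m+n}c_{-n}\!:$$
(see [FGZ, LZ2]). Taking $m=0$ shows that every cocycle of nonzero conformal weight is exact.

Give $\mathbb F\otimes\bar{\mathbb F}\otimes\Lambda$ the tensor product of the three operations $Y$. Its matrix coefficients factor, so it inherits (Y1) and (Y2). It is an intertwining operator for $\mathcal L_0\otimes\bar{\mathcal L}_0\otimes\Lambda$, which contains the BRST current. Hence $d$ is a derivation of $Y$, and each coefficient of $Y$ descends to cohomology.

Let $a_1,a_2,a_3$ be cocycles of weight zero. The coefficient of $z^r$ in $Y(a_1,z)a_2$ is a cocycle of weight $r$. So, modulo coboundaries, $Y(a_1,z)a_2$ is the constant $a_1a_2$. Apply to both series in (Y2) a functional $\xi$ that is supported in weight zero and kills coboundaries. They become the constants $\xi(a_1(a_2a_3))$ and $\xi((a_1a_2)a_3)$, which are therefore equal.

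Thus $\mathcal H$ is an associative algebra with unit $\mathbf 1$. Its product is $U\otimes\bar U$-linear, because $Y$ is.

### 2.2. An upper bound

**Lemma 1.** $\dim H^0(\mathcal L_\lambda\otimes\bar{\mathcal L}_\mu)\le\delta_{\lambda\mu}$.

*Proof.* If $\lambda\ne\mu$, then
$$h_\lambda+\bar h_\mu=\tfrac t4(\lambda-\mu)(\lambda+\mu+2)-\tfrac12(\lambda+\mu)$$
is not an integer, so the complex has no vectors of weight zero.

For $\lambda=\mu$, we first prove the following claim.

$(*)$ *If $\mathcal M$ is a Verma module of central charge $c$ and $\mathcal N$ is a contragredient Verma module of central charge $\bar c$, then $H^k(\mathcal M\otimes\mathcal N)=0$ for $k\le0$, and $\dim H^1(\mathcal M\otimes\mathcal N)\le1$.*

Work in the weight zero subcomplex, which is finite-dimensional. The terms of $d$ containing $c_0$ sum to $c_0(T_0+L_0^{\rm gh})$, so they vanish there.

The space $\Lambda$ is freely generated from $c_1\mathbf 1$ by $c_0$ and the $b_{-n},c_{-n}$ with $n>0$. Filter the complex by the level in $\mathcal M$ plus the sum of $n$ over the factors $b_{-n}$. The following terms of $d$ preserve this number, where $m,n>0$:
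$$L_{-n}c_n,\quad c_mc_nb_{-m-n};\qquad\qquad \bar L_nc_{-n},\quad c_{-m}c_{-n}b_{m+n}.$$
All the other terms lower it.

The first pair forms the Lie algebra homology differential of $\mathrm{Vir}_{<0}$ with coefficients in $\mathcal M$. Since $\mathcal M$ is free of rank one, this homology is spanned by the highest weight vector. The second pair forms the cohomology differential of $\mathrm{Vir}_{>0}$ with coefficients in $\mathcal N$. That complex is the graded dual of one of the first kind.

So the associated graded complex has at most two cohomology classes: the product of the highest weight vectors with $c_1\mathbf 1$ or with $c_0c_1\mathbf 1$. Their degrees are $1$ and $2$. This proves $(*)$.

Write (2) as $0\to\mathcal M'\to\mathcal M\to\mathcal L_\lambda\to0$. Write the contragredient of its barred version as $0\to\bar{\mathcal L}_\lambda\to\mathcal N\to\mathcal N'\to0$. The long exact sequences and $(*)$ give $H^{-1}(\mathcal L_\lambda\otimes\mathcal N')=0$, and then
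$$H^0(\mathcal L_\lambda\otimes\bar{\mathcal L}_\lambda)\hookrightarrow H^0(\mathcal L_\lambda\otimes\mathcal N)\hookrightarrow H^1(\mathcal M'\otimes\mathcal N).$$
The last space has dimension at most one. ∎

Consequently $\mathcal H=\bigoplus_\lambda\mathcal H_\lambda$, where $\mathcal H_\lambda$ is either zero or the irreducible module $V_\lambda\otimes\bar V_\lambda$.

In $\mathcal L_0\otimes\bar{\mathcal L}_0\otimes\Lambda$, the only vectors of weight zero and degree at most zero are the multiples of $\mathbf 1$. Hence $\mathcal H_0=\mathbb C\mathbf 1\ne0$.

### 2.3. One cocycle and one number

Let $u=v_1\otimes\bar v_1\otimes\mathbf 1$ and
$$\omega=(L_{-1}-\bar L_{-1}-t\,b_{-2}c_1)\,u .$$

**Lemma 2.** *The vector $\omega$ is a cocycle. The vacuum coefficient of $(\Phi_{11}^0\otimes\bar\Phi_{11}^0\otimes Y_\Lambda)(\omega,z)\omega$ is a nonzero constant.*

*Proof.* We have $h_1+\bar h_1=-1$ and $h_1-\bar h_1=3t/2$. The level two null vectors give $L_{-1}^2v_1=tL_{-2}v_1$ and $\bar L_{-1}^2\bar v_1=-t\bar L_{-2}\bar v_1$. On vectors without ghosts, $d$ acts as $\sum_{n\ge-1}c_{-n}T_n$. Therefore
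$$d(L_{-1}-\bar L_{-1})u=c_1(L_{-1}^2-\bar L_{-1}^2)u+2(h_1-\bar h_1)c_{-1}u=t(c_1T_{-2}+3c_{-1})u .$$
Also $d(c_1u)=2c_1c_0u$ and $L_{-2}^{\rm gh}c_1u=(3c_{-1}+2b_{-2}c_1c_0)u$. Hence
$$d(b_{-2}c_1u)=(T_{-2}+L_{-2}^{\rm gh})c_1u-b_{-2}\,d(c_1u)=(c_1T_{-2}+3c_{-1})u .$$
So $d\omega=0$.

By (Y4), the vacuum coefficients of $\Phi_{11}^0(v_1,z)v_1$ and its barred version are $f=\gamma z^{-2h_1}$ and $\bar f=\bar\gamma z^{-2\bar h_1}$, with $\gamma\bar\gamma\ne0$. In a vacuum coefficient, $L_{-1}$ acts as $\partial_z$ on the first argument and as $-\partial_z$ on the second. For $j=b_{-2}c_1\mathbf 1$, the vacuum coefficients of $Y_\Lambda(j,z)j$, $Y_\Lambda(j,z)\mathbf 1$ and $Y_\Lambda(\mathbf 1,z)j$ are $z^{-2}$, $0$ and $0$.

The coefficient we want is thus
$$\begin{aligned}-(f''\bar f-2f'\bar f'+f\bar f'')+t^2z^{-2}f\bar f&=\gamma\bar\gamma\big(-4(h_1-\bar h_1)^2-2(h_1+\bar h_1)+t^2\big)\\&=2\gamma\bar\gamma(1-4t^2).\end{aligned}$$
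This is nonzero because $t\notin\mathbb Q$. ∎

### 2.4. The relations

Write $e_+=e_1$ and $e_-=Fe_1$. Let $A,B,C,D\in\mathcal H_1$ be the class of $\omega$ tensored with
$$e_-\otimes\bar e_+,\qquad e_+\otimes\bar e_+,\qquad e_-\otimes\bar e_-,\qquad e_+\otimes\bar e_-,$$
respectively.

In $V_1\otimes V_1=V_0\oplus V_2$, omitting tensor signs, the summand $V_0$ is spanned by $s=e_+e_--q\,e_-e_+$. The summand $V_2$ is spanned by $e_+e_+$, $e_-e_-$ and $r=e_+e_-+q^{-1}e_-e_+$.

The modules $V_0\otimes\bar V_2$ and $V_2\otimes\bar V_0$ do not occur in $\mathcal H$, so multiplication kills them. The vectors $s\otimes\bar e_\pm\bar e_\pm$ and $e_\pm e_\pm\otimes\bar s$ give the first four relations in (1). The vectors $s\otimes\bar r$ and $r\otimes\bar s$ give
$$AD-DA=q^{-1}BC-qCB,\qquad AD-DA=q^{-1}CB-qBC .$$
Since $q+q^{-1}\ne0$, these are equivalent to the next two relations in (1).

Finally, multiplication sends $s\otimes\bar s$ to
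$$BC+CB-qAD-q^{-1}DA=-(q+q^{-1})(AD-q^{-1}BC).$$
This element lies in $\mathcal H_0=\mathbb C\mathbf 1$. It is nonzero by Lemma 2, because $\phi_{11}^0(s)$ and $\bar\phi_{11}^0(\bar s)$ are nonzero. After rescaling $\omega$ we have $AD-q^{-1}BC=1$. We obtain a homomorphism $\pi:SL_q(2)\to\mathcal H$.

### 2.5. Bijectivity

If $m\in\mathcal H$ is nonzero, then the identity
$$m=(mA)D-q^{-1}(mB)C$$
shows that $mA\ne0$ or $mB\ne0$. Starting from $\mathbf 1$, we find a nonzero word of each length $n$ in $A$ and $B$.

By the Clebsch–Gordan rule this word lies in $\mathcal H_{\le n}=\mathcal H_0\oplus\dots\oplus\mathcal H_n$. Its $\bar U$-weight is $n$, so it lies in $\mathcal H_n$. Therefore $\mathcal H_n\cong V_n\otimes\bar V_n$.

The words of length at most $n$ in $A,B,C,D$ span a submodule of $\mathcal H_{\le n}$. It meets every irreducible summand, so it equals $\mathcal H_{\le n}$. This space has dimension $\sum_{k\le n}(k+1)^2$.

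In $SL_q(2)$, move $B$ and $C$ to the right and eliminate adjacent pairs $AD$ and $DA$. This expresses each word through the monomials $A^iB^jC^l$ and $D^iB^jC^l$ of no greater length. There are
$$2\binom{k+2}2-(k+1)=(k+1)^2$$
such monomials of length $k$. So $\pi$ maps the span of the words of length at most $n$ bijectively onto $\mathcal H_{\le n}$, for every $n$. Theorem B follows. ∎

## 3. Proof of Theorem A

### 3.1. Free fields

Let $[\alpha_m,\alpha_n]=(2m/t)\delta_{m+n,0}$. For $\lambda\in\mathbb C$, let $\mathcal F_\lambda=\mathbb C[\alpha_{-1},\alpha_{-2},\dots]v_\lambda$ be the Fock module with $\alpha_0=\lambda$. Its vectors $w$ have *charge* $|w|=\lambda$.

The field $\frac t4:\!\alpha^2\!:+\frac{1-t}2\partial\alpha$ gives a Virasoro action of central charge $c$, for which $v_\lambda$ is primary of weight $h_\lambda$. Both $S=v_{-2}$ and $v_{2/t}$ have weight one. Let $X(w,y)$ be the free field vertex operators, so that
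$$X(v_\lambda,y)=e^\lambda\,y^{t\lambda\alpha_0/2}\exp\Big(\frac{t\lambda}2\sum_{n>0}\frac{\alpha_{-n}}ny^n\Big)\exp\Big(-\frac{t\lambda}2\sum_{n>0}\frac{\alpha_n}ny^{-n}\Big),$$
where $e^\lambda$ shifts the charge by $\lambda$.

Let $G(w_1\cdots w_N;y)$ be the continuation of $X(w_1,y_1)\cdots X(w_N,y_N)\mathbf 1$ from $y_1>\dots>y_N>0$ to
$$\Omega_N=\{y\in\mathbb C^N:\ y_i-y_j\notin(-\infty,0]\text{ for }i<j\}.$$
It takes values in a completed Fock module. A subscript $k$ denotes the component of level $k$.

By Wick's theorem, each coordinate of $G$ is $\prod_{i<j}(y_i-y_j)^{t|w_i||w_j|/2}$ times a polynomial in the $y_i$ and the $(y_i-y_j)^{-1}$. The inverse $(y_i-y_j)^{-1}$ does not occur if $w_i$ and $w_j$ are both of the form $v_\lambda$. **All powers are principal branches.**

We use four standard identities of the free boson (see [DL] for the formalism).

* **(G1) Exchange.** If $\operatorname{Im}y_i>\operatorname{Im}y_{i+1}$, then $G$ equals $q^{|w_i||w_{i+1}|/2}$ times the same function with $(w_i,y_i)$ and $(w_{i+1},y_{i+1})$ interchanged.
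* **(G2) Operator product.** For strings of vectors $w',w,w''$ and small $u$,
$$G(w'ww'';y',z+u,y'')=\sum_kG\big(w'\,G_k(w;u)\,w'';y',z,y''\big).$$
This comes from the Taylor expansion in $u$ of the factors linking $w$ to $w'$ and $w''$.
* **(G3) Ward identities.** The derivative $\partial_{y_i}$ acts as $L_{-1}$ on $w_i$. For a rational function $f$ with finite poles among the $y_i$,
$$L_f^\infty G(w_1\cdots w_N;y)=\sum_iG(w_1\cdots(L_f^{y_i}w_i)\cdots w_N;y).$$
Here $L_f^y=\sum f_kL_k$ if $f(x)=\sum f_k(x-y)^{k+1}$ near $y$. The operator $L_f^\infty$ is defined likewise from the expansion $\sum f_kx^{k+1}$ at infinity.
* **(G4) The second screening operator.** On Fock modules of integer charge, $P=\operatorname{Res}_yX(v_{2/t},y)$ commutes with the Virasoro algebra. For $|w|\in\mathbb Z$,
$$PX(w,y)=X(Pw,y)+(-1)^{|w|}X(w,y)P .$$

The formula for $X$ gives $PS=(1-t)^{-1}L_{-1}v_{2/t-2}$. For $\lambda\in\mathbb Z_{\ge0}$ it gives $Pv_\lambda=0$ and $P\alpha_{-\lambda-1}v_\lambda=-(2/t)v_{\lambda+2/t}$.

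**Lemma 3.** *For $\lambda\in\mathbb Z_{\ge0}$, the kernel of $P$ on $\mathcal F_\lambda$ is $\mathcal L_\lambda$.*

*Proof.* The module $\mathcal F_\lambda$ has the character of $\mathcal M(h_\lambda)$, so it has length two by (2). The kernel is a proper submodule containing $v_\lambda$. It is therefore irreducible of highest weight $h_\lambda$. ∎

### 3.2. Words

Let $\mathcal T$ be the tensor algebra on $\mathbb CQ\oplus\bigoplus_{\lambda\in\mathbb Z}\mathcal F_\lambda$. The new letter $Q$ has charge $-2$ and will stand for an integral of $S$. The other letters are *Fock letters*. We always take elements of $\mathcal T$ homogeneous in the total charge and in the number of letters of each kind.

Define two skew derivations by $\partial_\pm Q=1$, by $\partial_\pm w=0$ on Fock letters, and by
$$\partial_\pm(WW')=(\partial_\pm W)W'+q^{\pm|W|}W\,\partial_\pm W' .$$
Call $W$ *closed* if $\partial_+W=\partial_-W=0$. Put
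$$KW=q^{|W|}W,\qquad EW=\frac{\partial_+W}{q-q^{-1}},\qquad FW=WQ-q^{-|W|}QW .$$
Directly from the definitions,
$$F(WW')=W(FW')+q^{-|W'|}(FW)W'$$
and
$$\partial_\pm FW=(\partial_\pm W)Q-q^{-|W|\mp2}Q\,\partial_\pm W+(q^{\pm|W|}-q^{-|W|})W .\tag{3}$$

With the upper sign, (3) says $[\partial_+,F]=K-K^{-1}$. So $\mathcal T$ is a $U$-module, and its multiplication is $U$-linear. With the lower sign, (3) says that $F$ preserves the subalgebra $\ker\partial_-$.

Let $M_\lambda$ be the Verma module of $U$. The formula $v\otimes F^ke_\lambda\mapsto F^kv$ defines a $U$-linear map $\mathcal L_\lambda\otimes M_\lambda\to\mathcal T$. Multiplying, we get $U$-linear maps
$$\bigotimes_{i=1}^n(\mathcal L_{\lambda_i}\otimes M_{\lambda_i})\longrightarrow\mathcal T\tag{4}$$
with image in $\ker\partial_-$. Hence *singular vectors, meaning weight vectors killed by $E$, map to closed elements.*

We will also use the following observation.

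$(\dagger)$ *The element $F^kW$ is a combination of the $Q^jWQ^{k-j}$, with coefficients that depend on $W$ only through $|W|$.*

### 3.3. Integrals

Until §3.5, assume $\operatorname{Re}t>2$.

A *contour* for a word assigns a point $z_i$ to each Fock letter. To each letter $Q$ it assigns a polygonal path along which the imaginary part strictly increases. We require that, on every horizontal line, earlier letters lie strictly to the right of later ones. The one exception is that paths may share an initial point or a final point.

A contour is *standard* if all its paths run from a point $p_-$, lower than every $z_i$, to a point $p_+$, higher than every $z_i$. Standard contours exist for each $z\in\Omega_n$. Fix $p_\pm$ and define, for a word $w$,
$$I(w;z)=\int G\;dx_1\cdots dx_\ell .$$
Here the $j$-th letter $Q$ is replaced by $S$ at the point $x_j$, which runs along its path in a standard contour. Extend $I$ linearly.

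The arguments of $G$ stay in $\Omega_{n+\ell}$, except where two variables meet at an endpoint. The only singular factor there is $(x_i-x_j)^{2t}$, which is continuously differentiable because $\operatorname{Re}t>2$. So Stokes' theorem applies.

For any contour, standard or not, *the integral depends only on the points and on the endpoints of the paths*. Indeed, the paths are graphs over intervals of the imaginary axis, subject to linear inequalities. Linear interpolation therefore joins any two choices through contours.

**Boundary terms.** Suppose that in $W'WW''$ the paths belonging to $W$ run from $r_-$ to $r_+$, and that the points of $W$ lie strictly between these two heights. Take an occurrence $w=w'Qw''$ of $Q$ in a word of $W$, and freeze its variable at $r_\pm$ instead of integrating it. By (G1), moving the frozen $S$ to the front of $w$ produces the factor $q^{\pm|w'|}$. This is exactly the coefficient of that occurrence in $\partial_\pm w$. Summing over the variables of $W$, we get
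$$\sum_j\int G(W'WW'')\Big|_{x_j=r_\pm}=\int G\big(W'\,S\,(\partial_\pm W)\,W''\big),\tag{5}$$
with $S$ placed at $r_\pm$ on the right side.

**Lemma 4.** *Let $W$ be closed. Then $I(W;z)$ is independent of $p_\pm$ and satisfies the identities (G3) in its Fock letters. If $P$ kills these letters, then $PI(W;z)=0$.*

*Proof.* By Stokes' theorem, the derivative of $I$ in $p_\pm$ is, up to sign, the boundary term (5). So it vanishes.

Since $S$ is primary of weight one, the variable $x_j$ contributes $\partial_{x_j}(f(x_j)G)$ to (G3). These contributions integrate to $f(p_\pm)$ times the boundary terms (5), so they vanish too.

By (G4), an occurrence $w=w'Qw''$ contributes
$$(-1)^{|w'|}(1-t)^{-1}\,\partial_xG(w'\,v_{2/t-2}\,w'')$$
to $PG$. The exponent between $v_{2/t-2}$ and $S$ is $2t-2$, so we may again pass to the boundary. At $x=p_\pm$, moving $v_{2/t-2}$ to the front produces $(-1)^{|w'|}q^{\pm|w'|}$. The signs cancel, and the boundary terms are again linear in $\partial_\pm W=0$. ∎

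A *lens* for the factor $W$ of $W'WW''$ is the open region between the paths of the two added letters in a standard contour for $W'QWQW''$. It contains the points of $W$. We draw the paths of $W$ inside it and all the other paths outside it.

**Lemma 5.** *If $\partial_+W=0$, then $I(W'WW'';z)$ is unchanged when the common final point of the paths of $W$ is moved to any point of a lens that is higher than the points of $W$. If $\partial_-W=0$, the same holds for the initial point, with "lower" in place of "higher".*

*Proof.* The allowed positions form a connected set with $p_\pm$ in its closure. Move the endpoint through this set, keeping the paths of $W$ in the lens. By Stokes' theorem, the rate of change of the integral is a multiple of (5), which is zero. ∎

**Lemma 6.** *Let $W$ be closed, with $m$ Fock letters, and let $u\in\Omega_m$. Let $(z',z,z'')\in\Omega_n$, where $z$ is a single point. For all small $\varepsilon>0$,*
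$$I(W'WW'';z',z+\varepsilon u,z'')=\sum_kI\big(W'\,I_k(W;\varepsilon u)\,W'';z',z,z''\big).$$

*Proof.* Choose a lens around $z$. It is a lens for $W$ for all small $\varepsilon$. Take standard contours for the words of $W$ at $u$, scale them by $\varepsilon$, and translate them by $z$. For small $\varepsilon$ they lie in a small disc inside the lens. By Lemma 5 we may use them for $W$ on the left side.

All the other variables stay outside the lens. So the series (G2) converges uniformly on the contour, and we integrate it term by term. ∎

### 3.4. Finite-dimensional modules and the braiding

**Lemma 7.** *The composite of (4) with $I$ factors through $\bigotimes_i(\mathcal L_{\lambda_i}\otimes V_{\lambda_i})$.*

*Proof.* The vector $F^{\lambda+1}e_\lambda\in M_\lambda$ is singular, so $F^{\lambda+1}v$ is closed for $v\in\mathcal L_\lambda$. By Lemma 4, the map $v\mapsto I(F^{\lambda+1}v;0)$ is a Virasoro homomorphism $\mathcal L_\lambda\to\mathcal F_{-\lambda-2}$.

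The weight $h_\lambda$ does not occur in the target, since $h_{-\lambda-2}=h_\lambda+\lambda+1$. So this homomorphism is zero. By Lemma 6 with $u=0$, the map $I$ kills the two-sided ideal generated by the $F^{\lambda+1}v$. By $(\dagger)$, this ideal contains $F^kv$ for all $k>\lambda$. ∎

Thus $I(a;z)$ is defined for $a\in\mathbb F^{\otimes n}$. Let $\beta_i$ be the braiding of the factors $i$ and $i+1$, and let $\sigma_i$ interchange $z_i$ and $z_{i+1}$.

**Lemma 8.** *If $z\in\Omega_n$ and $\operatorname{Im}z_i>\operatorname{Im}z_{i+1}$, then $I(a;z)=I(\beta_ia;\sigma_iz)$.*

*Proof.* By the formula for $\Delta F$, the vectors $F^m(F^ke_\lambda\otimes e_\mu)$ span $V_\lambda\otimes V_\mu$. The map $\beta$ commutes with $F$, and $Ee_\mu=0$ gives
$$\beta(F^ke_\lambda\otimes e_\mu)=q^{(\lambda-2k)\mu/2}\,e_\mu\otimes F^ke_\lambda .$$
By $(\dagger)$, it therefore suffices to prove
$$I(W'\,W\,v'\,W'';z)=q^{|W|\mu/2}\,I(W'\,v'\,W\,W'';\sigma_iz)$$
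for $W=F^kv$, $v\in\mathcal L_\lambda$, $v'\in\mathcal L_\mu$ and arbitrary $W',W''$.

We have $\partial_-W=0$. On both sides, use Lemma 5 to raise the initial point of the paths of $W$ to a point just below $z_i$. Now everything belonging to $W$ is higher than $z_{i+1}$. So a contour for one side is also a contour for the other, and by (G1) the integrands differ by the stated factor. ∎

### 3.5. All values of $t$

**Lemma 9.** *Let $w$ be a word whose Fock letters are monomials in the $\alpha_{-n}$. Each coordinate of $I(w;z)$ continues to a function holomorphic in $(t,z)\in(\mathbb C\setminus\Sigma)\times\Omega_n$, where $\Sigma\subset\mathbb Q$ is closed and discrete in $\mathbb C$.*

*Proof.* Cut each path into at least two segments, and expand the integral accordingly. In one term, let
$$x_j=p_++r_j\theta_j\qquad(0\le r_j\le1,\ 1\le j\le k)$$
be the variables on final segments. The directions $\theta_j$ are pairwise non-parallel.

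Split the cube according to the order of the $r_j$. On the part $r_1\le\dots\le r_k$, substitute $r_j=\rho_j\rho_{j+1}\cdots\rho_k$ with $\rho\in[0,1]^k$. For $i<j$,
$$x_i-x_j=r_j(\rho_i\cdots\rho_{j-1}\theta_i-\theta_j),$$
and the second factor never vanishes. Treat the other orders, and the endpoint $p_-$, in the same way.

The integral becomes a finite sum of integrals
$$\int_{[0,1]^\ell}\prod_j\rho_j^{\,n_jt}\,g(\rho,t,z)\,d\rho,\qquad n_j\in\mathbb Z_{\ge0},$$
where $g$ is smooth in $\rho$, and holomorphic in $t\ne0$ and locally in $z$. Repeated integration by parts continues each of them, with new poles only where some $n_jt$ is a negative integer. ∎

This defines $I$ for every $t\notin\mathbb Q$.

The module $\mathcal L_\lambda$ is spanned by the vectors $L_{-n_1}\cdots L_{-n_k}v_\lambda$, which are holomorphic in $t\ne0$. The entries of $\beta^{\pm1}$ and the coefficients of the Clebsch–Gordan singular vectors have only $q$-integers as denominators. So for elements built from these, the identities in Lemmas 4, 7 and 8 are identities between meromorphic functions of $t$. They therefore hold for all $t\notin\mathbb Q$. Lemma 6 involves an infinite sum, and we use it only for $\operatorname{Re}t>2$.

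### 3.6. The vertex product

A singular vector of $V_\lambda\otimes V_\mu$ has weight $\lambda+\mu-2k$ with $k\le\min(\lambda,\mu)$. In this and higher weights, the map $M_\lambda\otimes M_\mu\to V_\lambda\otimes V_\mu$ is bijective. So each embedding $V_\nu\to V_\lambda\otimes V_\mu$ lifts to a map $M_\nu\to M_\lambda\otimes M_\mu$. Composing such lifts shows that every singular vector of $\mathbb F^{\otimes n}$ is represented by closed elements of $\mathcal T$.

Let $a\in\mathbb F^{\otimes n}$ be singular of $U$-weight $\nu$. By Lemmas 3 and 4, the value $I(a;z)$ is independent of $p_\pm$, and its components lie in $\mathcal L_\nu$. By complete reducibility, there is a unique $U$-linear map $Y_n(\,\cdot\,;z)$ from $\mathbb F^{\otimes n}$ to the completion of $\mathbb F$ such that
$$Y_n(a;z)=I(a;z)\otimes e_\nu$$
for all such $a$. Since $\beta_i$ is $U$-linear, Lemma 8 gives
$$Y_n(a;z)=Y_n(\beta_ia;\sigma_iz)\qquad\text{if }\operatorname{Im}z_i>\operatorname{Im}z_{i+1}.\tag{6}$$

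Define
$$Y(a_1,z)a_2=Y_2(a_1\otimes a_2;z,0).$$
Explicitly, let $s\in V_\lambda\otimes V_\mu$ be singular of weight $\nu$. Then
$$\phi_{\lambda\mu}^\nu(s)=e_\nu,\qquad \Phi_{\lambda\mu}^\nu(v,z)v'=I(v\otimes v'\otimes s;z,0).$$
This is the prescription of [FZ, §5]: integrate the screened free field over the cycle attached to a singular vector.

By Lemma 4, each $\Phi_{\lambda\mu}^\nu$ is an intertwining operator. Indeed, the identities (G3) are the derivative property and the Jacobi identity for the Virasoro field, which generates $\mathcal L_0$. The case $f(x)=x$ says that $Y_n$ is homogeneous under scaling of $z$, and gives the required powers of $z$.

So $Y$ is a vertex product. It remains to check its four properties.

**Proof of (Y1).** The singular vectors $e_0\otimes e_\mu$ and $e_\lambda\otimes e_0$ involve no letter $Q$. So the corresponding operators $\Phi$ are restrictions of $X$, for which (Y1) holds.

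**Proof of (Y2).** For $a=a_1\otimes a_2\otimes a_3$, we show that
$$Y_3(a;1,\zeta,0)=Y(a_1,1)Y(a_2,\zeta)a_3,\tag{7}$$
$$Y_3(a;1+\zeta,1,0)=Y(Y(a_1,\zeta)a_2,1)a_3\tag{8}$$
on the unit disc slit along $(-1,0]$, and that the right sides converge absolutely for $0<|\zeta|<1$. By homogeneity, both series in (Y2) then converge, and at the real points in question both equal $Y_3(a;z_1,z_2,0)$.

Both sides of (7) are $U$-linear in $a$. So we may instead take $a=v\otimes v'\otimes v''\otimes s$, where $s$ is singular and lies in a submodule
$$V_\lambda\otimes V_\rho\subset V_\lambda\otimes V_\mu\otimes V_\tau .$$
Then $a$ is represented by a combination of the elements $(F^iv)(F^jW)$, where $W$ is closed and $I(W;\zeta,0)=\Phi_{\mu\tau}^\rho(v',\zeta)v''$. By $(\dagger)$ and Lemma 6, we may replace $W$ by this series. That proves (7) for $\operatorname{Re}t>2$ and small $\zeta>0$.

To remove these two restrictions, let $g(t,\zeta)$ be a coordinate of
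$$\zeta^{h_\mu+h_\tau-h_\rho}\,Y_3(a;1,\zeta,0).$$
It is holomorphic on the slit disc. The right side of (7) gives a corresponding formal Laurent series $\sum_kg_k(t)\zeta^k$, with each $g_k$ meromorphic in $t$. For $\operatorname{Re}t>2$, this series converges to $g$ near $\zeta=0$.

By (6),
$$Y_3(a;1,\zeta,0)=Y_3(\beta_2^{\pm1}a;1,0,\zeta)\qquad\text{for }\pm\operatorname{Im}\zeta>0 .$$
The right sides are holomorphic across $(-1,0)$. So $g$ continues across the slit both from above and from below. The two continuations agree when $\operatorname{Re}t>2$ and $\zeta$ is small. By the identity theorem, first in $\zeta$ and then in $t$, they always agree.

Thus $g$ is holomorphic on $0<|\zeta|<1$, and its Laurent series converges absolutely there. By Cauchy's formula, its Laurent coefficients are meromorphic in $t$. They equal $g_k(t)$ for $\operatorname{Re}t>2$, hence for all $t\notin\mathbb Q$. This proves (7).

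The proof of (8) is the same. Take $s$ in a submodule $V_\rho\otimes V_\tau$, apply Lemma 6 at the point $1$, and cross the slit using $Y_3(\beta_1^{\pm1}a;1,1+\zeta,0)$.

**Proof of (Y3).** By (7) and homogeneity, $Y(a_1,z_1)Y(a_2,z_2)a_3$ equals $Y_3(a;z_1,z_2,0)$ at the start of the half-turn. During the half-turn we have $\operatorname{Im}z_1>\operatorname{Im}z_2$. So by (6) this function equals $Y_3(\beta_1a;z_2,z_1,0)$. The latter is holomorphic at the end of the half-turn, where (7) identifies it with $\sum Y(a_2',z_2)Y(a_1',z_1)a_3$.

**Proof of (Y4).** Take $s=e_+\otimes e_--q\,e_-\otimes e_+$ and write $v=v_1$. We have $\phi_{11}^0(s)=e_0$. The vector $v\otimes v\otimes s$ is represented by
$$v(Fv)-q(Fv)v=Qvv-(q+q^{-1})\,vQv+vvQ .$$
The vacuum coefficient of its integral at $z=(1,0)$ is
$$\int(x-1)^{-t}x^{-t}dx-(q+q^{-1})\int(1-x)^{-t}x^{-t}dx+\int(1-x)^{-t}(-x)^{-t}dx .$$
The three paths run from $p_-$ to $p_+$. They cross the real axis in $(1,\infty)$, $(0,1)$ and $(-\infty,0)$, respectively. The sum is entire in $t$ and independent of $p_\pm$.

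For $\operatorname{Re}t<1$, let $p_\pm\to\frac12$ and flatten the paths onto $[0,1]$. The middle integral tends to zero. The first and third tend to $q-q^{-1}$ times the integral of $x^{-t}(1-x)^{-t}$ over $[\frac12,1]$ and $[0,\frac12]$, respectively. So the sum is
$$(q-q^{-1})\int_0^1x^{-t}(1-x)^{-t}dx=(q-q^{-1})\frac{\Gamma(1-t)^2}{\Gamma(2-2t)} .$$
By continuation, the last expression gives the coefficient for all $t\notin\mathbb Q$, and it is nonzero there. This completes the proof of Theorem A. ∎

Applying Theorem A at $t$ and at $-t$, and then Theorem B, gives
$$\big(H^{\frac\infty2+0}(\mathrm{Vir},\mathbb C\mathbf c,\mathbb F\otimes\bar{\mathbb F}),\ \cdot\ \big)\cong SL_q(2),\qquad q=e^{\pi it}.$$
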